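\documentclass[oneside,11pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\rm C}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\MM}{\mathbb M}
\newcommand{\bO}{\mathbf O}
\newcommand{\bH}{\mathbf H}
\newcommand{\bk}{\mathbf k}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\fa}{\mathfrak a}
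\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}

\title{NIP, and $n$-dependent division rings of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 03C60, 12E15, 12H05, 12J10}
\keywords{Division ring, independence property, Hahn series, differentially closed field, star product}

\begin{document}

\begin{abstract}
Milliet proved that an NIP division ring of characteristic $p$ has finite dimension over its centre. We show that this fails in characteristic $0$: the Laurent series over a differentially closed field with two commuting derivations, equipped with a star product, form an NIP division ring of infinite dimension over its centre. The main step is that the Hahn series over such a field remain NIP when all differential-analytic functions are named. In characteristic $p$, we extend Milliet's theorem to $n$-dependent division rings for every $n$. In any characteristic, an $n$-dependent division ring has finite dimension over its centre precisely when $xy-yx=1$ has no solution in it.
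\end{abstract}

\maketitle

\section{Introduction}

Division rings with a tame theory tend to be close to commutative. Superstable ones are fields \cite{Cherlin}, and so are supersimple ones \cite{PSW}. Hempel and Palac\'in \cite{HP} showed that the dimension over the centre is finite for a division ring which is superrosy or has finite burden (see also \cite{Elbee} for finite dp-rank). These results hold in every characteristic, and they all rely on some rank.

Without a rank, the known theorems require characteristic $p$. Milliet obtained finite dimension over the centre for stable and simple division rings of characteristic $p$ in \cite{Milliet11}, and for NIP and ${\rm NTP}_2$ ones in \cite{Milliet}. Conant, Freitag, Terry and Ye \cite{CFTY} have recently proved that infinite stable fields of characteristic $p$ are separably closed, so that stable division rings of characteristic $p$ are in fact commutative. As far as we know, it has remained open whether \emph{every} NIP division ring has finite dimension over its centre.

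We answer this question negatively, by constructing an NIP division ring of characteristic $0$ which has infinite dimension over its centre (Theorem~\ref{example}). In characteristic $p$, we weaken the hypothesis of Milliet's theorem from NIP to $n$-dependence, for any $n$. We also show that in characteristic $0$ the only obstruction is a solution of $xy-yx=1$, that is, a copy of the Weyl algebra (Theorem~\ref{ndep}). The example is neither stable nor simple, and those two cases remain open in characteristic $0$.

Milliet's argument shows that in an NIP division ring, the map $x\mapsto ax-xa$ must be onto whenever $a$ is transcendental over the centre. This suggests deforming a commutative field in which all differential equations can be solved. The deformed product involves two derivations and has infinite order, and most of the paper is spent proving that such operations do not create the independence property (Theorem~\ref{main}). The closest results we know concern a single operator: Scanlon \cite{Scanlon} and Hakobyan \cite{Hakobyan} treat valued fields with one derivation, and Rideau \cite{Rideau} treats analytic valued fields with one automorphism. With several derivations one meets overdetermined systems, whose integrability conditions may hold only approximately. We make them hold exactly by truncating.

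Several ideas are borrowed. Truncation closed embeddings into Hahn fields come from Mourgues and Ressayre \cite{MR}, and Lemma~\ref{cut} is a variant of results of van den Dries \cite{vdD} and Camacho \cite{Camacho}. Lemma~\ref{division} is a Weierstrass division in the manner of \cite{DD}, Lemma~\ref{reduced} adapts an argument of Kaplansky \cite{Kaplansky}, and Lemma~\ref{breadth} uses separated bases as in \cite{HHM}. Treating the residue field and value group apart from immediate extensions is the strategy of \cite{CH} and \cite{JS}.

Let us recall the definitions. A formula $\phi(x;y_1,\dots,y_n)$ has the \emph{$n$-independence property} if for every $N$ there are tuples $c^j_i$, for $j\leqslant n$ and $i\leqslant N$, such that every subset of $\{1,\dots,N\}^n$ has the form
\[\{(i_1,\dots,i_n)\colon\ \models\phi(a;c^1_{i_1},\dots,c^n_{i_n})\}\]
for some $a$.

\begin{definition}[Shelah]
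A structure is \emph{$n$-dependent} if no formula has the $n$-independence property. It is \emph{NIP} if it is $1$-dependent.
\end{definition}

An NIP structure is ${\rm NTP}_2$ and $n$-dependent for every $n$, and these properties pass to interpretable structures. We use the following standard fact, for which see \cite[Chapter 2]{Simon}.

\begin{fact}\label{alt}
If $\phi(x,y)$ is NIP, there is a bound on the number of times that the truth value of $\phi(a,w_s)$ can change along an indiscernible sequence $(w_s)$. Otherwise, there are indiscernible sequences $(w_s)$ of any order type such that every set of indices equals $\{s\colon\models\phi(a,w_s)\}$ for some $a$.
\end{fact}

\section{An example in characteristic zero}

Let $\Delta=\{\partial_1,\dots,\partial_m\}$ be a set of commuting derivations and $\Theta$ the free commutative monoid on~$\Delta$. A $\Delta$-field of characteristic $0$ is \emph{differentially closed} if it is existentially closed among $\Delta$-fields. We write $k\{x\}$ for the ring of $\Delta$-polynomials over $k$ in a finite tuple $x$.

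\begin{fact}[McGrail \cite{McGrail}; Ritt and Raudenbush, see \cite{Kolchin}]\label{DCF}
Differentially closed fields form an elementary class whose theory is $\omega$-stable. Every system of $\Delta$-polynomial equations in $x$ is equivalent to a finite subsystem.
\end{fact}

Let $k$ be differentially closed and let $\Gamma$ be a $\mathbf Z$-group, with least positive element $1$. We write $\cO\an x$ for the ring of series
\[f=\sum_{\gamma\geqslant0}f_\gamma t^\gamma,\qquad f_\gamma\in k\{x\},\]
whose support $\supp f\subset\Gamma$ is well ordered. The derivations act on the coefficients. We put $v(f)=\min\supp f$, and we call $\bar f=f_0$ the \emph{reduction} of $f$. When $x$ is empty, we get the valuation ring $\cO$ of the Hahn field $k((t^\Gamma))$. By Neumann's Lemma \cite{Neumann}, the monoid generated by a well ordered set of nonnegative elements is well ordered. So one may substitute elements of $\cO\an y$ for the variables of $f$, and in particular $f$ defines a map $\cO^{|x|}\to\cO$.

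Let $\cK(k,\Gamma)$ be the structure whose three sorts are $\cO$, the $\Delta$-field $k$ and the ordered group $\Gamma$ (with~$\infty$). It is equipped with the valuation, the reduction $\cO\to k$, the inclusion $k\to\cO$, the map $\gamma\mapsto t^\gamma$ for $\gamma\geqslant0$, a function symbol for every $f\in\cO\an x$, and a constant for every element. We show in Theorem~\ref{main} that $\cK(k,\Gamma)$ is NIP.

\begin{theorem}\label{example}
There is an NIP division ring of characteristic $0$ which has infinite dimension over its centre.
\end{theorem}

\begin{proof}
Take $m=2$ and $\Gamma=\mathbf Z$. Let $D$ be the additive group $k((t))$ with the product
\[x*y=\sum_{n\geqslant0}\frac{t^n}{n!}\,\partial_1^n(x)\,\partial_2^n(y).\]
This is the classical composition law for symbols, a form of the Moyal product \cite{Moyal}; a related ring underlies Makar-Limanov's algebraically closed skew field \cite{ML}. By the Leibniz rule, both $(x*y)*z$ and $x*(y*z)$ equal
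\[\sum_{i,j,l\geqslant0}\frac{t^{i+j+l}}{i!\,j!\,l!}\,\partial_1^{i+j}(x)\,\partial_2^i\partial_1^l(y)\,\partial_2^{j+l}(z),\]
so $D$ is an associative ring in which $t$ is central. If $x\neq0$ and $y$ is its inverse in the field $k((t))$, then $x*y=1-z$ with $v(z)>0$, which is invertible by a geometric series. So $D$ is a division ring.

Choose $a,b\in k$ with $\partial_1a=\partial_2b=1$ and $\partial_2a=\partial_1b=0$. One has
\[a*x-x*a=t\,\partial_2x\quad\text{and}\quad x*b-b*x=t\,\partial_1x.\]
It follows that $\Z(D)=k_0((t))$, where $k_0$ is the field of constants of $k$, and that $a*b-b*a=t$. If $D$ had finite dimension $d$ over $\Z(D)$, taking the trace of left multiplication would give $dt=0$, which is absurd.

Finally, the series defining $*$ belongs to $\cO\an{x,y}$. Representing $t^{-\gamma}x$ by the pair $(x,\gamma)\in\cO\times\Gamma^{\geqslant0}$, one interprets $D$ in $\cK(k,\mathbf Z)$. So $D$ is NIP by Theorem~\ref{main}.
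\end{proof}

\begin{remark}
The formula $\exists y\,(y^2=1+tx^2)$ defines $k_0[[t]]$ in $\Z(D)$, so $D$ has the strict order property.
\end{remark}

\section{Preliminaries on Hahn series}

Until the end of Section~\ref{S:NIP}, we write $\cK=\cK(k,\Gamma)$ and work in a monster model $\MM=(\bO,\bk,\bG)$ of its theory, chosen so that the reduct $(\bk,\bG)$ is a monster model too. A \emph{model} is a small elementary substructure $M=(O_M,k_M,\Gamma_M)$; it contains $\cK$.

We define $\bH$ and $\bH\an x$ from $(\bk,\bG)$ in the way that $\cO$ and $\cO\an x$ were defined from $(k,\Gamma)$, and likewise $H_M$ and $H_M\an x$ from $(k_M,\Gamma_M)$. The elements of $\bk$ and the monomials $t^\gamma$ with $\gamma\in\bG^{\geqslant0}$ are called \emph{scalars}, and are viewed both in $\bO$ and in $\bH$. Every $f\in\cO\an x$ acts on $\bO$ and on $\bH$, and in both one has
\begin{equation}\label{lip}
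v(f(a)-f(a'))\geqslant v(a-a'),
\end{equation}
where the valuation of a tuple is the least valuation of an entry. An automorphism of $(\bk,\bG)$ fixing $(k,\Gamma)$ acts on $\bH\an x$, and this action commutes with every such $f$.

\subsection{Closed algebras}
For $g\in\bH\an x$ and $0\leqslant\gamma\leqslant\delta\leqslant\infty$, we call
\[g_{[\gamma,\delta)}=\sum_{\gamma\leqslant\varepsilon<\delta}g_\varepsilon t^{\varepsilon-\gamma}\]
a \emph{segment} of $g$, and we write $g|\delta=g_{[0,\delta)}$. An \emph{algebra} is a subset $E\subset\bH$ that contains the scalars and is stable under every $f\in\cO\an y$. It is \emph{closed} if it contains all segments of its elements. We put
\[E\an x=\{f(c,x)\colon f\in\cO\an{y,x}\text{ for some }y,\ c\in E^{|y|}\}\subset\bH\an x.\]
These rings are stable under $\Delta$, under substitution, under partial derivatives with respect to the variables $\theta x_i$, and under taking the coefficient of a monomial in some of the variables. Let $E_\emptyset$ be the least algebra.

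\begin{lemma}[cutting]\label{cut}
Let $f\in\cO\an{y,x}$, $c\in\bH^{|y|}$ and $\gamma\in\bG^{\geqslant0}$. There are $0=\gamma_0<\dots<\gamma_s<\gamma_{s+1}=\infty$ and $g,h\in E_\emptyset\an{y_0,\dots,y_s,x}$ such that
\[f(t^{\gamma_0}y_0+\dots+t^{\gamma_s}y_s,x)=g+t^\gamma h\]
and such that, putting $c_j=c_{[\gamma_j,\gamma_{j+1})}$, all exponents of $g(c_0,\dots,c_s,x)$ are less than $\gamma$.
\end{lemma}

\begin{proof}
Let $W$ be the union of the supports of $f$ and of the entries of $c$, a well ordered set. Say that a finite word over $W$ \emph{dominates} another if it has a subword which is letterwise at least as large. By Higman's Lemma \cite{Higman}, there are finitely many words of sum at least $\gamma$ such that every word of sum at least $\gamma$ dominates one of them. Let $\gamma_0<\dots<\gamma_s$ list their letters together with $0$. Then a word has sum at least $\gamma$ if and only if it still does once each letter is rounded down to the nearest $\gamma_j$.

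Splitting $f$ into at most $s+1$ summands, we may assume that $f\neq0$ and that all its exponents round down to the same $\gamma_*$. Write $f=t^\beta f'$ with $\beta=v(f)\geqslant\gamma_*$. For $e\in\mathbf N^{s+1}$, let $f_e$ be the part of $f'(y_0+\dots+y_s,x)$ which is homogeneous of degree $e_j$ in the derivatives of $y_j$ for each $j$. Put $|e|=\sum_j e_j\gamma_j$, so that
\[f(t^{\gamma_0}y_0+\dots+t^{\gamma_s}y_s,x)=\sum_e t^{\beta+|e|}f_e.\]
Every exponent of $t^{\beta+|e|}f_e(c_0,\dots,c_s,x)$ is the sum of a word whose rounded sum is $\gamma_*+|e|$. Let $U=\{e\colon\gamma_*+|e|\geqslant\gamma\}$, and let $g$ be the sum of the terms with $e\notin U$. Then $g(c_0,\dots,c_s,x)$ has all its exponents below $\gamma$.

For any $V\subset e'+\mathbf N^{s+1}$, the series $\sum_{e\in V}z^{e-e'}f_e$ belongs to $\cO\an{z,y_0,\dots,y_s,x}$. Substituting $t^{\gamma_j}$ for $z_j$ shows that $\sum_{e\in V}t^{|e|-|e'|}f_e$ has its parameters in $E_\emptyset$. This applies to $g$, with $e'=0$. By Dickson's Lemma, $U$ is a finite disjoint union of such sets $V$ with $e'\in U$, so the sum of the remaining terms is $t^\gamma h$ with $h$ as required.
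\end{proof}

\begin{corollary}\label{closed}
Let $E$ be the algebra generated by a set $S$. If $E$ contains all segments of the elements of $S$, then every $E\an x$ contains all segments of its elements. In particular $E$ is closed.
\end{corollary}

\begin{proof}
In Lemma~\ref{cut}, the series $g(c_0,\dots,c_s,x)$ and $h(c_0,\dots,c_s,x)$ are the segments of $f(c,x)$ for $[0,\gamma)$ and $[\gamma,\infty)$.
\end{proof}

So if $E$ is closed and $g\in E\an x$ has valuation at least $\gamma$, then $t^{-\gamma}g\in E\an x$. We use this without mention.

\subsection{Developments}
\begin{definition}
A \emph{development} is a map $\iota\colon E\to\bO$, defined on a closed algebra and equal to the identity on scalars, such that for all $f\in\cO\an{y,x}$ and $c\in E^{|y|}$,
\begin{equation}\label{dev}
f(c,x)=0\text{ in }\bH\an x\quad\Longrightarrow\quad f(\iota c,a)=0\text{ for all }a\in\bO^{|x|}.
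\end{equation}
\end{definition}

Each $g=f(c,x)\in E\an x$ then yields a well-defined definable map $g^\iota=f(\iota c,\cdot)$, and $g\mapsto g^\iota$ respects all identities. In particular $\iota$ commutes with every $f\in\cO\an y$. A nonzero $c\in E$ can be written $t^\gamma(\alpha+tc')$ with $\alpha\in\bk^\times$ and $c'\in E$, so $\iota$ preserves valuations and leading coefficients, and is injective. To define a development on a closed algebra, it is enough to give the images of a generating set and to check \eqref{dev} on tuples of generators and scalars.

\begin{lemma}\label{base}
The algebra $E_\emptyset$ is closed and has a development.
\end{lemma}

\begin{proof}
It is closed by Corollary~\ref{closed}. Suppose that $f(\alpha,t^\gamma,x)=0$ in $\bH\an x$, where $\alpha$ is a tuple in $\bk$ and $\gamma$ an $r$-tuple in $\bG^{\geqslant0}$. As monomials are $\Delta$-constants, we may write $f(u,z,x)=\sum f_{e,\delta}(u,x)z^et^\delta$ with $e\in\mathbf N^r$ and $\delta\in\Gamma$. Let $\Lambda=\{e\in\mathbf Z^r\colon e\cdot\gamma\in\Gamma\}$. Let $X$ be the set of pairs $(\alpha',\gamma')$ such that $\alpha'$ satisfies all $\Delta$-polynomial equations over $k$ that $\alpha$ does, $\gamma'\geqslant0$, and $e\cdot\gamma'=e\cdot\gamma$ for all $e\in\Lambda$. This set contains $(\alpha,\gamma)$, and it is definable over $\cK$ by Fact~\ref{DCF}.

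Group the pairs $(e,\delta)$ according to the value of $\delta+e\cdot\gamma$. In each group, the finite sum of the $f_{e,\delta}(\alpha,x)$ is zero. For $(\alpha',\gamma')\in X(\cK)$, the same sum vanishes at $\alpha'$, and $\delta+e\cdot\gamma'$ is constant on the group. So $f(\alpha',t^{\gamma'},\cdot)$ is identically zero. This first-order statement about $X$ passes from $\cK$ to $\MM$.
\end{proof}

\section{Linear preliminaries on limits}

In this section, $E$ is a closed algebra and $y$ is a single variable.

\subsection{Division and lifting}
Let $R=\bk[\Delta]$ be the ring of linear differential operators, which is left Noetherian. Order $\Theta$ by degree and then lexicographically. Given a left ideal $\fa\subset R$, a \emph{leader} is an element of $\Theta$ which is the highest term of some element of $\fa$. A \emph{Gr\"obner basis} of $\fa$ is a tuple $P=(P_1,\dots,P_\ell)$ of monic elements of $\fa$ such that every leader is a multiple of the highest term of some $P_i$. It exists by Dickson's Lemma, and it generates $\fa$. A series is \emph{reduced} if it involves no $\theta y$ with $\theta$ a leader.

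Let $f=(f_1,\dots,f_\ell)$ be a tuple in $E\an y$ with $\bar f_i=P_iy$. By a \emph{combination of $f$} we mean a series $G(c,y,x,f(y))$, where $c$ is a tuple in $E$ and $G\in\cO\an{w,y,x,z}$ is homogeneous of degree $1$ in the variables $\theta z_i$.

\begin{lemma}[division]\label{division}
Every $g\in E\an{y,x}$ is the sum of a combination of $f$ and a reduced element of $E\an{y,x}$.
\end{lemma}

\begin{proof}
Write $f=Py+t\,h(c,y)$ and $g=g_0(c,y,x)$, where $h$ and $g_0$ have coefficients in $\cO$. Replace $c$ and the lower coefficients of the $P_i$ by a tuple $w$ of indeterminates. It suffices to divide $g_0$ by $F=Py+th$ in $\cO\an{w,y,x}$, and then to specialise $w$.

Eliminating the highest leader repeatedly, one writes any $\Delta$-polynomial as $\sum q_{i,\theta}\,\theta(P_iy)$ plus a reduced one. Doing so for each coefficient gives
\[g_0=G_0(Py)+r_0=G_0(F)+r_0+tg_1,\qquad g_1=-G_0(h),\]
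where $G_0(z)$ is linear and $r_0$ is reduced. Repeat with $g_1$, and so on. All the $g_n$, $G_n$ and $r_n$ have their support in the well ordered set $W$ obtained by adding to $\supp g_0$ the monoid generated by the supports of the $h_i$. An exponent lies in $W+n$ for only finitely many $n\in\mathbf N$. So $G=\sum t^nG_n$ and $r=\sum t^nr_n$ exist, and $g_0=G(F)+r$.
\end{proof}

\begin{lemma}[lifting]\label{hensel}
Let $\iota$ be a development of $E$. Assume that whenever $\sum Q_iP_i=0$ in $R$, the series $\sum Q_if_i$ is $t$ times a combination of $f$. Then for every $a\in\bO$, there is a zero $a'$ of $f^\iota$ with $v(a'-a)\geqslant v(f^\iota(a))$.
\end{lemma}

\begin{proof}
Let $Q$ be a matrix over $R$ whose rows generate the left module of relations between the $P_i$. We first show that
\begin{equation}\label{exact}
\text{every $u\in\bk^\ell$ with $Qu=0$ equals $P\beta$ for some $\beta\in\bk$.}
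\end{equation}
The map $\sum A_iP_i\mapsto\sum A_iu_i$ is a well-defined morphism of $R$-modules $\fa\to\bk$. Its pushout with the inclusion $\fa\subset R$ is an $R$-module $N\supset\bk$ in which $Py=u$ has a solution. In the symmetric algebra of $N$ over $\bk$, identify $1\in\bk\subset N$ with the unit. The result is a polynomial ring to which $\Delta$ extends, so \eqref{exact} follows from existential closedness.

Now write $f=Py+t\,h(c,y)$ and $Qf=t\,G(c,y,f(y))$, where $h$ and $G$ have coefficients in $\cO$. Fix $h$, $G$ and the orders of $P$ and $Q$. The following statement is first order: for all values of $c$ and of the coefficients of $P$ and $Q$, if \eqref{exact} holds and $Qf(a)=t\,G(c,a,f(a))$ for all $a$, then the conclusion of the lemma holds. So we may check it in $\cK$.

Let $a\in\cO$ with $\delta=v(f(a))<\infty$, and let $u$ be the reduction of $t^{-\delta}f(a)$. As $G$ is linear, $v(Qf(a))>\delta$, so $Qu=0$. Choose $\beta\in k$ with $P\beta=-u$. By \eqref{lip} applied to $h$, one has $v(f(a+\beta t^\delta))>\delta$. Iterate this correction transfinitely. At a limit stage, add to $a$ the Hahn series formed by all previous corrections; by \eqref{lip}, the value of $f$ there has valuation greater than all previous ones. The valuations increase strictly, so the process ends at a zero $a'$ with $v(a'-a)\geqslant\delta$.
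\end{proof}

\subsection{Limits and their relations}
We call $b\in\bH$ a \emph{limit over $E$} if $v(b)>0$, the support of $b$ is nonempty with no greatest element, and $b|\gamma\in E$ for all $\gamma\in\supp b$. We allow $b\in E$. For $\gamma\in\supp b$, write
\[b=c_\gamma+t^\gamma b^\gamma,\qquad c_\gamma=b|(\gamma+1)\in E.\]
The series $b$ and $b^\gamma$ are the \emph{tails} of $b$, and they are limits over $E$. Let $E(b)$ be the algebra generated by $E$ and the tails. A segment of a tail either lies in $E$ or, for all large $\gamma$, has the form $c+t^\varepsilon b^\gamma$ with $c\in E$. So $E(b)$ is closed by Corollary~\ref{closed}, and every element of $E(b)\an x$ equals $g(b^\gamma,x)$ for some $\gamma$ and some $g\in E\an{y,x}$.

An \emph{approximate relation} for $b$, with \emph{linear part} $P\in R$, is a series $f\in E\an y$ such that $\bar f=Py$ and $v(f(b))\geqslant\gamma$ for all $\gamma\in\supp b$. It is a \emph{relation} if $f(b)=0$. For an approximate relation $f$, \eqref{lip} gives $v(f(c_\gamma))>\gamma$, so that
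\[f^\gamma(y)=t^{-\gamma}f(c_\gamma+t^\gamma y)\]
lies in $E\an y$ and has reduction $Py$. If $f$ is a relation for $b$, then $f^\gamma$ is one for $b^\gamma$. It follows that the linear parts of the relations for the tails of $b$ form a left ideal $\fa(b/E)$ of $R$. This ideal does not change if $b$ is replaced by a tail.

\begin{lemma}\label{approx}
The linear part of an approximate relation for $b$ belongs to $\fa(b/E)$.
\end{lemma}

\begin{proof}
Let $f$ be an approximate relation with $\eta=v(f(b))<\infty$. Apply Lemma~\ref{cut} at $\eta$ to the tuple consisting of $b$ and the parameters of $f$. Take $\gamma\in\supp b$ so large that the segments of $b$ involved can be expressed in terms of $b^\gamma$, and replace $b^\gamma$ by $y$ in these expressions. We obtain
\[f(c_\gamma+t^\gamma y)=g(y)+t^\eta h(y),\]
where $g,h\in E\an y$ and $g(b^\gamma)=f(b)|\eta=0$. As $\eta>\gamma$, the series $t^{-\gamma}g=f^\gamma-t^{\eta-\gamma}h$ is a relation for $b^\gamma$ with the same linear part as $f$.
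\end{proof}

\begin{lemma}\label{reduced}
If $r\in E\an y$ is nonzero and reduced with respect to $\fa(b/E)$, then $r(b)\neq0$.
\end{lemma}

\begin{proof}
Assume that $r(b)=0$, and normalise so that $v(r)=0$. For $\gamma\in\supp b$, let $r_\gamma\in E\an y$ be $r(c_\gamma+t^\gamma y)$ divided by the power of $t$ that makes its valuation $0$. It is reduced and vanishes at $b^\gamma$. Since tails have positive valuation, $\bar r$ and $\bar r_\gamma$ have no constant term. Let $d\geqslant1$ be the least degree of a monomial of $\bar r$. Write $r(c_\gamma+y)=\sum_ju_j$ with $u_j$ homogeneous of degree $j$, so that
\[r(c_\gamma+t^\gamma y)=\sum_jt^{j\gamma}u_j.\]
As $v(c_\gamma)>0$, the reduction $\bar u_j$ is the part of degree $j$ of $\bar r$. So $v(u_d)=0$, and $\bar r_\gamma$ has degree at most~$d$.

The same argument applies to each pair $(b^\gamma,r_\gamma)$. Replacing $(b,r)$ by such a pair far enough out, we may therefore assume that $\bar r$ and all the $\bar r_\gamma$ are homogeneous of degree $d$. The sum above then has valuation $d\gamma$, whence $v(u_{d-1})\geqslant\gamma$.

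Since the characteristic is $0$, some partial derivative $f$ of $r$ of order $d-1$ has reduction $Py$ with $P\neq0$. The element $f(c_\gamma)$ is an integer multiple of a coefficient of $u_{d-1}$. So $v(f(b))\geqslant\gamma$ by \eqref{lip}, for every $\gamma\in\supp b$. Lemma~\ref{approx} gives $P\in\fa(b/E)$, which is impossible as $f$ is reduced.
\end{proof}

A \emph{presentation} of $b$ over $E$ is a tuple $f$ of relations for $b$ whose linear parts form a Gr\"obner basis of $\fa(b/E)$. Some tail of $b$ has a presentation, and if $f$ is one for $b$, then $f^\gamma$ is one for $b^\gamma$.

\begin{corollary}\label{generate}
If $f$ is a presentation of $b$, every $g\in E\an{y,x}$ with $g(b,x)=0$ is a combination of $f$.
\end{corollary}

\begin{proof}
The remainder $r$ given by Lemma~\ref{division} satisfies $r(b,x)=0$. The coefficient in $r$ of each monomial in the derivatives of $x$ is zero by Lemma~\ref{reduced}.
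\end{proof}

Given a development $\iota$ of $E$, we call $a\in\bO$ a \emph{pseudolimit} for $b$ if $v(a-\iota c_\gamma)>\gamma$ for all $\gamma\in\supp b$.

\begin{proposition}[extension]\label{step}
Let $\iota$ be a development of $E$, and let $b$ be a limit over $E$ with a presentation $f$.
\begin{enumerate}
\item If $a$ is a pseudolimit, the greatest value of $v(a'-a)$, for $a'$ a zero of $f^\iota$, is $v(f^\iota(a))$. Every zero attaining it is a pseudolimit.
\item If $b'$ is both a pseudolimit and a zero of $f^\iota$, then $\iota$ extends to a unique development of $E(b)$ mapping $b$ to $b'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\sum Q_iP_i=0$, then $\sum Q_if_i$ has zero reduction and vanishes at $b$. By Corollary~\ref{generate}, it is $t$ times a combination of $f$. So the first assertion follows from Lemma~\ref{hensel} and \eqref{lip}. For $\gamma\in\supp b$, one has $v(f(c_\gamma))>\gamma$ and hence $v(f^\iota(a))>\gamma$, which gives the second.

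(2) We must send $b^\gamma$ to the element $b'_\gamma\in\bO$ defined by $b'=\iota c_\gamma+t^\gamma b'_\gamma$, which is a zero of $(f^\gamma)^\iota$. The expression of an earlier tail in terms of a later one holds for the images as well. So \eqref{dev} need only be checked on identities $g(b^\gamma,x)=0$ with $g\in E\an{y,x}$. Such a $g$ is a combination of $f^\gamma$ by Corollary~\ref{generate}, so $g^\iota(b'_\gamma,\cdot)$ is identically zero.
\end{proof}

\section{Developments and types}

We say that a development $(E,\iota)$ \emph{lives on} a model $M$ if $E$ is generated by a subset of $H_M$ whose image lies in $M$. In that case every $\sigma\in\Aut(\MM/M)$ preserves $E$ and commutes with $\iota$. Note that a series fixed by $\Aut(\MM/M)$ belongs to $H_M$, since a well ordered set has no nontrivial automorphism. We say that $\iota$ \emph{develops} $M$ if moreover $O_M\subset\iota(E)$. Then $\iota^{-1}(O_M)$ is contained in $H_M$ and generates $E$. A development is \emph{small} if it lives on some model, that is, if $E$ is generated by a small set of series with small supports.

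\begin{proposition}\label{tower}
A development $(E_0,\iota_0)$ living on $M$ extends to one that develops $M$. More precisely, there is a continuous chain $(E_\xi,\iota_\xi)_{\xi\leqslant\zeta}$ of developments living on $M$, with $|\zeta|\leqslant|M|$, such that $\iota_\zeta$ develops $M$ and $E_{\xi+1}=E_\xi(b_\xi)$, where $b_\xi\in H_M$ is a limit with a presentation over $E_\xi$.
\end{proposition}

\begin{proof}
Let $(E,\iota)$ live on $M$, and let $a\in O_M\setminus\iota(E)$. We build a series term by term, starting from $0$. If the series $c$ built so far lies in $E$, we add to it the leading term of $a-\iota c$, whose exponent exceeds all those of $c$. This must stop, at a limit stage, with a series $b\notin E$. The construction is invariant under $\Aut(\MM/M)$, so $b\in H_M$. Replace $b$ by a suitable $b^\gamma$, and $a$ by $t^{-\gamma}(a-\iota c_\gamma)\in M$. We may thus assume that $b$ is a limit over $E$ with a presentation $f$, and that $a$ is a pseudolimit for $b$.

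By Corollary~\ref{generate}, the zero set of $f^\iota$ is the common zero set of all the $g^\iota$ with $g\in E\an y$ and $g(b)=0$. It is therefore invariant under $\Aut(\MM/M)$, hence definable over $M$. So $M$ contains a zero $b'$ for which $v(b'-a)$ is maximal. By Proposition~\ref{step}, $\iota$ extends to a development of $E(b)$ mapping $b$ to $b'$, and this development lives on $M$.

We iterate, taking unions at limit stages. Each step adds a new element of $M$ to the image, so the process ends before stage $|M|^+$.
\end{proof}

By Lemma~\ref{base}, every model can thus be developed.

\begin{proposition}\label{types}
Let $\sigma$ be an automorphism of the reduct $(\bk,\bG)$ fixing $(k,\Gamma)$, and let $(E,\iota)$ and $(\sigma E,\iota')$ be small developments. Then $\iota'\sigma\iota^{-1}$, together with $\sigma$ on $\bk$ and $\bG$, is an elementary map.
\end{proposition}

\begin{proof}
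For fixed $\sigma$, these maps are isomorphisms between substructures of $\MM$, and we check that they form a back-and-forth system. Given $a\in\bO$, take a model containing $a$ on which $\iota$ lives, and extend $\iota$ along a chain given by Proposition~\ref{tower}. We extend $\iota'$ along the chain $(\sigma E_\xi)$. The series $\sigma b_\xi$ is a limit with a presentation over $\sigma E_\xi$. Its support is small, so it has a pseudolimit by saturation, and Proposition~\ref{step} provides the extension to $\sigma E_{\xi+1}$. The other direction is symmetric.
\end{proof}

\begin{corollary}\label{scalars}
Every formula $\psi(\rho;y)$ in which $\rho$ ranges over the sorts $\bk$ and $\bG$ is NIP.
\end{corollary}

\begin{proof}
Given $d$, let $(E,\iota)$ develop a model $M$ containing $d$. Applying Proposition~\ref{types} with $\iota'=\iota$ shows that $\psi(\MM;d)$ is invariant under the automorphisms of $(\bk,\bG)$ fixing $(k_M,\Gamma_M)$. By compactness, this set is definable in the reduct $(\bk,\bG)$, and finitely many formulas suffice as $d$ varies. The reduct is the disjoint union of a stable field and an ordered abelian group, so it is NIP by Fact~\ref{DCF} and \cite{GS}.
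\end{proof}

\section{The NIP property}\label{S:NIP}

We first prove a chain condition of Baldwin--Saxl type.

\begin{lemma}\label{breadth}
For every $f\in\cO\an{x,y}$, there is $n\in\mathbf N$ such that for any tuples $d_0,\dots,d_n$ in $\bO$, some index $j$ satisfies
\[v(f(a,d_j))\geqslant\min_{i\neq j}v(f(a,d_i))\quad\text{for all }a\in\bO^{|x|}.\]
\end{lemma}

\begin{proof}
Otherwise, compactness gives a sequence $(a_j,d_j)_{j\in\mathbf N}$ with
\[v(f(a_j,d_j))<v(f(a_j,d_i))\quad\text{whenever }i\neq j.\]
Developing a model $M$ that contains it, we find such a sequence in $H_M$. All our results hold for any base $(k,\Gamma)$. So we may replace $\cK$ by $\cK(k_M,\Gamma_M)$, change $\MM$ accordingly, and assume that the sequence lies in $\cO$.

Let $q$ be the global type obtained as the limit of the sequence along a nonprincipal ultrafilter. Let $(a^-,d^-)$ realise $q|\cK$, and let $(a,d)$ realise $q|\cK a^-d^-$. Choose a model $N$ containing $a$ and $d$ such that $\tp(N/\cK d^-)$ is finitely satisfiable in $\cK$, and let $(a^+,d^+)$ realise $q|Na^-d^-$. Then $(d^-,d)$ and $(d,d^+)$ have the same type over $\cK$, and for both signs
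\begin{equation}\label{peak}
v(f(a,d))<v(f(a,d^\pm)).
\end{equation}
By finite satisfiability, $k_N$ is linearly disjoint from $\bk\cap\dcl(d^\pm)$ over $k$, and $\Gamma_N\cap\dcl(d^\pm)=\Gamma$.

Develop $N$, and then a larger model containing $d^\pm$. Identify $a$, $d$ and $d^\pm$ with the corresponding series, so that $f(a,y)\in H_N\an y$. Decomposing its coefficients along a basis of $k_N$ over $k$, and its support along the cosets of $\Gamma$, we write it as a Hahn sum
\[f(a,y)=\sum_le_l\,t^{\delta_l}g_l(y),\qquad e_l\in k_N,\quad\delta_l\in\Gamma_N^{\geqslant0},\quad g_l\in\cO\an y,\]
in which the $e_l$ whose $\delta_l$ lie in a given coset of $\Gamma$ are linearly independent over $k$. The sum remains a Hahn sum when $y$ is evaluated. So there is an index $l$ with
\[\delta_l+v(g_l(d))\leqslant v(f(a,d)).\]

Since $g_l$ is a function symbol, the valuation and the leading coefficient of $g_l(d^\pm)$ belong to $\dcl(d^\pm)$, and this holds for every index. In the sum for $f(a,d^\pm)$, the terms of least valuation therefore have their $\delta_l$ in one coset of $\Gamma$, and their leading coefficients cannot cancel by linear disjointness. Hence
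\[v(f(a,d^\pm))\leqslant\delta_l+v(g_l(d^\pm)).\]
With \eqref{peak}, this yields $v(g_l(d^-))>v(g_l(d))$ and $v(g_l(d))<v(g_l(d^+))$. This is a contradiction, as $(d^-,d)$ and $(d,d^+)$ have the same type.
\end{proof}

\begin{theorem}\label{main}
For every differentially closed field $k$ of characteristic $0$ with finitely many commuting derivations, and every $\mathbf Z$-group $\Gamma$, the structure $\cK(k,\Gamma)$ is NIP.
\end{theorem}

\begin{proof}
Assume that $\phi(x,y)$ has the independence property. We may take its variables in the sort $\bO$. Let $\lambda$ be the cardinality of the language. Choose a linear order $I$ with $|I|>\lambda$ and a subset $J$ with $|J|\leqslant\lambda$ such that an element of $J$ lies strictly between any two elements of $I$. For instance, let $\mu$ be least with $2^\mu>\lambda$, let $I$ be the lexicographically ordered set of binary sequences of length $\mu$ that are not eventually $1$, and let $J$ consist of those that are eventually $0$.

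Order $I\times\{0,1\}$ lexicographically. There are a sequence $(w_s)_{s\in I\times\{0,1\}}$, indiscernible in a Skolemisation of $\MM$, and a tuple $a$ such that
\begin{equation}\label{ip}
\models\phi(a,w_{i,0})\wedge\neg\phi(a,w_{i,1})\quad\text{for all }i\in I.
\end{equation}
Let $M$ be the Skolem hull of $\{w_{j,0}\colon j\in J\}$, and let $M_s$ be that of $M\cup\{w_s\}$. A tuple in $M_s$ has the form $\tau(w_s)$, where $\tau$ is a tuple of terms with finitely many parameters $w_{j,0}$. These parameters cut $I\times\{0,1\}$ into finitely many intervals, on each of which $(\tau(w_s))_s$ is indiscernible. Let $A$ be a model of size $\lambda$ containing $M$ and $a$.

By Corollary~\ref{scalars} and Fact~\ref{alt}, a formula with parameters in $k_A\cup\Gamma_A$ distinguishes $\tau(w_{i,0})$ from $\tau(w_{i,1})$ for only finitely many $i$. So for all but at most $\lambda$ indices $i\in I$, there is $\sigma_i\in\Aut(\MM)$ that fixes $M\cup k_A\cup\Gamma_A$ and maps $\tau(w_{i,0})$ to $\tau(w_{i,1})$ for every $\tau$. We only consider pairs $s=(i,0)$ and $s=(i,1)$ with such an $i$ as candidates for being good or bad below.

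Let $(E_0,\iota_0)$ develop $M$, and extend it by a chain $(E_\xi,\iota_\xi)_{\xi\leqslant\zeta}$ as in Proposition~\ref{tower} so that $\iota=\iota_\zeta$ develops $A$. Extend $\iota_0$ also to a development $(F_{i,0},\kappa_{i,0})$ of $M_{i,0}$, and let
\[(F_{i,1},\kappa_{i,1})=(\sigma_iF_{i,0},\ \sigma_i\kappa_{i,0}\sigma_i^{-1}),\]
which develops $M_{i,1}$ and extends $\iota_0$. Write $E_\xi F_s$ for the algebra generated by $E_\xi\cup F_s$; it is closed by Corollary~\ref{closed}. Call $s$ \emph{good} if $\iota$ and $\kappa_s$ extend to a common development of $E_\zeta F_s$, and \emph{bad} otherwise.

\begin{claim}
There are more than $\lambda$ bad indices.
\end{claim}

The automorphism $\sigma_i$ fixes $H_A$ pointwise, so it maps $E_\zeta F_{i,0}$ onto $E_\zeta F_{i,1}$. If $(i,0)$ and $(i,1)$ were both good, Proposition~\ref{types} would give an elementary map fixing $a$ and sending $w_{i,0}$ to $w_{i,1}$, contrary to \eqref{ip}.

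\begin{claim}\label{bad}
For every bad $s$, there are $\xi<\zeta$, a tail $b$ of $b_\xi$, a series $h\in\cO\an{x,y,z,x'}$, a tuple $c$ in $E_\xi\cap\iota^{-1}(A)$, a tuple $d=\tau(w_s)$ and a tuple $\rho$ of scalars such that
\begin{enumerate}
\item[(a)] substituting the reductions of $c$, $d$ and $\rho$ in $\bar h$ gives $Px'$, for some $P\in R\setminus\fa(b/E_\xi)$;
\item[(b)] $v(h(\iota c,d,\rho,\iota b))\geqslant\gamma$ for all $\gamma\in\supp b$.
\end{enumerate}
\end{claim}

The set of $\xi$ such that $\iota_\xi$ and $\kappa_s$ extend to a common development $\iota^*$ of $E_\xi F_s$ contains $0$ and is closed under limits. Let $\xi<\zeta$ be its greatest element. If $\fa(b_\xi/E_\xi F_s)$ were equal to $\fa(b_\xi/E_\xi)$, a presentation of $b_\xi$ over $E_\xi$ would be one over $E_\xi F_s$. Proposition~\ref{step}(2) would then extend $\iota^*$ by $b_\xi\mapsto\iota b_\xi$, contradicting the choice of $\xi$.

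So some tail $b$ of $b_\xi$ has a relation $h(c,\kappa_s^{-1}d,\rho,x')$ over $E_\xi F_s$ whose linear part is not in $\fa(b/E_\xi)$, with $c$, $d$ and $\rho$ as in the claim. This gives (a). For $\gamma\in\supp b$, \eqref{lip} yields $v(h(c,\kappa_s^{-1}d,\rho,b|\gamma))\geqslant\gamma$. Applying $\iota^*$, and then \eqref{lip} in $\bO$, gives (b).

\begin{claim}\label{none}
For $\xi$, $b$, $h$ and $c$ as above, no tuple $d$ in $M$ and tuple $\rho$ of scalars satisfy both {\rm(a)} and {\rm(b)}.
\end{claim}

Otherwise $h(c,\iota_0^{-1}d,\rho,x')$ would be an approximate relation for $b$ over $E_\xi$, since $\iota$ preserves valuations. This contradicts Lemma~\ref{approx}.

\medskip
There are at most $\lambda$ possibilities for $(\xi,b,h,c,\tau)$ in Claim~\ref{bad}. So there is an infinite set $B$ of bad indices which share these data, have the same second coordinate, and lie in one interval on which $d_s=\tau(w_s)$ is indiscernible. For $s\in B$, let $\rho_s$ be the corresponding tuple of scalars. The elements of $\fa(b/E_\xi)$ of bounded order form a finite dimensional vector space over $\bk$. So condition (a) on $(d,\rho)$ is expressed by a formula $\chi(d,\rho)$ with parameters in $\bk$.

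Let $n$ be given by Lemma~\ref{breadth} for $h$, with $(x,x')$ as first block of variables and $(y,z)$ as second. For $X\subset B$ of size $n$, let $\psi_X(y)$ say that there is a tuple $\rho$ of scalars such that
\[\chi(y,\rho)\quad\text{and}\quad\forall x\,\forall x'\ \ v(h(x,y,\rho,x'))\geqslant\min_{s\in X}v(h(x,d_s,\rho_s,x')).\]
Its parameters are the $d_s$ for $s\in X$, and elements of $\bk\cup\bG$. By Corollary~\ref{scalars} and Fact~\ref{alt}, there is a number $N$, independent of $X$, such that the truth value of $\psi_X(d_s)$ changes at most $N$ times as $s$ runs through a gap of $X$ in our interval.

By Ramsey's Theorem, we may shrink $B$ so that Lemma~\ref{breadth} holds with the same position $j$ for all increasing $(n+1)$-tuples from $(d_s,\rho_s)_{s\in B}$. Take $n+N+2$ elements of $B$, and let $X$ consist of the first $j$ and the last $n-j$ of them. Then $\psi_X(d_s)$ holds for the $N+2$ remaining indices, which lie in one gap of $X$. Between any two of these there is an index $s\in J\times\{0\}$, for which $d_s$ lies in $M$. For such an $s$, the formula $\psi_X(d_s)$ is false: a witness $\rho$ would satisfy (a), and also (b) on taking $x=\iota c$ and $x'=\iota b$, contrary to Claim~\ref{none}. So the truth value changes more than $N$ times, a contradiction.
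\end{proof}

\section{The \texorpdfstring{$n$}{n}-dependent case}

This section is independent of the previous ones. Let $D$ be a division ring, and write $\C(a)$ for the centraliser of $a$. We follow the plan of \cite{Milliet}, but replace the dimension theory used there by the Jacobson Density Theorem. The use of $n$-fold products comes from Hempel's proof of the following fact.

\begin{fact}[Hempel {\cite[Theorem 6.3 and Corollary 6.4]{Hempel}}]\label{AS}
If $K$ is an infinite $n$-dependent field of characteristic $p$, then $x\mapsto x^p-x$ is onto $K$, and $p$ divides the degree of no finite separable extension of $K$.
\end{fact}

\begin{fact}[Brauer, see {\cite[Corollary 3.3.9]{Cohn}}; Jacobson \cite{Jacobson}]\label{BJ}
The left dimension of $D$ over $\C(a)$ equals the degree of $a$ over $\Z(D)$. If $D$ is algebraic of bounded degree over $\Z(D)$, it has finite dimension over $\Z(D)$. If $D$ is algebraic over a finite field, it is commutative.
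\end{fact}

The next lemma extends \cite[Section 3]{Milliet} from NIP to $n$-dependent division rings.

\begin{lemma}[metro equation]\label{metro}
If $D$ is $n$-dependent, noncommutative and of characteristic $p$, then $xy-yx=1$ has no solution in $D$, and $\Z(D)$ is infinite.
\end{lemma}

\begin{proof}
If $xy-yx=1$, then $h=yx$ satisfies $xhx^{-1}=h+1$. So $e=h^p-h$ and $x^p$ commute with both $h$ and $x$. The centre $K$ of $\C(e)\cap\C(x^p)$ is a definable field that contains $e$ and $x^p$ and commutes with $h$ and $x$. The $h^ix^j$ with $i,j<p$ span a noncommutative domain over $K$, so $K$ is infinite by Wedderburn's Theorem. By Fact~\ref{AS}, the roots of $X^p-X-e$ lie in $K$. So $h\in K$ commutes with $x$, a contradiction.

By Fact~\ref{BJ}, some $c\in D$ is transcendental over $\mathbf F_p$. Applying Fact~\ref{AS} to $\Z(\C(c))$, we find $\omega_0=1,\omega_1,\dots$ with $\omega_{i+1}^p-\omega_{i+1}=\omega_i$, and these are pairwise distinct. Assume that $\omega_i$ is central, and put $\omega=\omega_{i+1}$. The map $\delta\colon x\mapsto\omega x-x\omega$ satisfies $\delta^p=\delta$, so it is diagonalisable over $\mathbf F_p$. If $\delta(x)=jx$ with $x\neq0$ and $j\in\mathbf F_p^\times$, then $u=j^{-1}\omega x^{-1}$ satisfies $ux-xu=1$, which is excluded. So $\delta=0$, and by induction every $\omega_i$ is central.
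\end{proof}

\begin{lemma}\label{density}
Let $a\in D$ and $T=\{ax-xa\colon x\in D\}$. If $c_1,\dots,c_N$ are left linearly independent over $\C(a)$, the map $x\mapsto(c_1x+T,\dots,c_Nx+T)$ is onto $(D/T)^N$.
\end{lemma}

\begin{proof}
The group $D$ is a simple module over the ring generated by the right multiplications and the left multiplication by $a$. Its endomorphisms are the left multiplications by elements of $\C(a)$. Given $d_1,\dots,d_N$, the Density Theorem provides finitely many $r_l\in D$ with $\sum_la^lc_ir_l=d_i$ for all $i$. As $az\equiv za$ modulo $T$ for every $z$, the element $x=\sum_lr_la^l$ satisfies $c_ix\equiv d_i$ for all $i$.
\end{proof}

\begin{lemma}\label{products}
Assume that $\Z(D)$ is infinite and that $D$ has infinite left dimension over $\C(a)$. For all $n$ and $N$, there are elements $c^j_i$, for $j\leqslant n$ and $i\leqslant N$, whose $N^n$ products $c^1_{i_1}\cdots c^n_{i_n}$ are left linearly independent over $\C(a)$.
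\end{lemma}

\begin{proof}
Choosing the $c^j_i$ one at a time, it suffices to show the following: if $V$ and $W$ are finite dimensional left $\C(a)$-subspaces, there is $c\in D$ such that the linear map $V\to D/W$, $u\mapsto uc+W$ is injective.

Take $c$ for which this map has maximal rank $r$, and $u_1,\dots,u_r\in V$ with independent images. Assume that $u_0\neq0$ is in the kernel, and choose $c'$ with $u_0c'\notin W+Vc$. For $z\in\Z(D)$, consider the vectors $u_0c'$ and $u_ic+zu_ic'$, for $1\leqslant i\leqslant r$, modulo $W$. They are independent for $z=0$. So they are independent for all but finitely many $z$, since an endomorphism of a finite dimensional space has finitely many central eigenvalues. For such a $z\neq0$, the element $c+zc'$ gives a map of rank greater than $r$, a contradiction.
\end{proof}

\begin{theorem}\label{ndep}
Let $n\geqslant1$ and let $D$ be an $n$-dependent division ring.
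\begin{enumerate}
\item If $D$ has characteristic $p$, its dimension over its centre is finite and prime to $p$.
\item If $D$ has characteristic $0$, its dimension over its centre is finite if and only if $xy-yx=1$ has no solution in $D$. Both cases occur for every $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $D$ is noncommutative and $\aleph_1$-saturated. Its centre is infinite, by Lemma~\ref{metro} if the characteristic is $p$. Suppose that $xy-yx=1$ has no solution, which is automatic in characteristic $p$ by the same lemma.

Let $a\in D$, and let $T$ be as in Lemma~\ref{density}, so that $1\notin T$. If $D$ had infinite left dimension over $\C(a)$, we could apply Lemma~\ref{density} to the products given by Lemma~\ref{products}, prescribing for each of them the class of $0$ or of $1$ at will. The formula
\[y_1\cdots y_nx\in T\]
would then have the $n$-independence property. So every $a$ is algebraic over $\Z(D)$ by Fact~\ref{BJ}. The degrees are bounded by saturation, and $D$ has finite dimension over $\Z(D)$ by Fact~\ref{BJ} again.

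This dimension is the square of the degree of a separable maximal subfield \cite[\S15]{Lam}. In characteristic $p$, it is therefore prime to $p$ by Fact~\ref{AS}. In characteristic $0$, taking traces shows that $xy-yx=1$ has no solution in a finite dimensional algebra. The real quaternions and the division ring of Theorem~\ref{example} are both NIP, and provide the two cases.
\end{proof}

\end{document}
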